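\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{cor*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\pr}{\mathrm{prod}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}_2\mathbb{R}}}
\DeclareMathOperator{\isom}{Isom}
\DeclareMathOperator{\area}{area}

\title{Dihedral Shephard groups and area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman proved that an infinite dihedral Shephard group is not $\cat(0)$, and that it is commensurable to the Heisenberg group or is a lattice in $\isom(\widetilde{\mathrm{SL}_2\mathbb{R}})$. We give a short proof of her theorem. The two generators act on a line bundle over the Euclidean or hyperbolic plane, each fixing one fiber pointwise, and Stokes' theorem shows that a central element translates the fibers by a multiple of the area of a triangle. The same action gives a short proof of the syllable length condition, and hence of her theorem that 2-dimensional Shephard groups act cocompactly on $\cat(0)$ complexes.
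\end{abstract}

\maketitle

\section{Introduction}

A Shephard group is obtained from an Artin group by imposing finite orders on the standard generators. The finite ones are complex reflection groups \cite{Cox,Gol23}. In \cite{Gol24}, Goldman determined the geometry of the infinite ones on two generators, and used it to study all 2-dimensional Shephard groups. The purpose of this article is to derive her results on the two-generator groups from one elementary construction. We begin with the definitions and statements.

Let $\Gamma$ be a finite simplicial graph, with an integer $p_i\geq 2$ at each vertex $i$ and an integer $m_{ij}\geq 2$ at each edge $\{i,j\}$, such that $p_i=p_j$ whenever $m_{ij}$ is odd. Such a graph is an \emph{extended presentation graph}, and its \emph{Shephard group} is
\[
\sh_\Gamma=\langle\, V(\Gamma)\mid i^{p_i}=1,\ \ \pr(i,j;m_{ij})=\pr(j,i;m_{ij})\text{ for }\{i,j\}\in E(\Gamma)\,\rangle .
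\]
Here $\pr(a,b;m)$ is the alternating word $aba\cdots$ with $m$ letters. A single edge gives a \emph{dihedral Shephard group}
\[
\sh(p,q,r)=\langle\, s,t\mid s^p=t^r=1,\ \pr(s,t;q)=\pr(t,s;q)\,\rangle .
\]
We also need the groups
\[
U_n=\Big\langle\, a_1,b_1,\dots,a_n,b_n,w \ \Big|\ \prod_{i=1}^n[a_i,b_i]=w,\ w\text{ central}\,\Big\rangle .
\]
In \cite{Gol24}, $U_n$ is called the ``universal central extension'' of the genus $n$ surface group. The group $U_1$ is the 3-dimensional integer Heisenberg group. The main theorem is the following.

\begin{theorem}[Goldman]\label{thm:main}
Let $p,q,r\geq2$ be integers, with $p=r$ if $q$ is odd, and suppose that $h=1/p+2/q+1/r\leq 1$. Then $G=\sh(p,q,r)$ has no proper action by semi-simple isometries on a $\cat(0)$ space, and so is not a $\cat(0)$ group. Furthermore:
\begin{enumerate}
\item If $h=1$, then $G$ contains $U_1$ with finite index. It is virtually nilpotent and is not semihyperbolic.
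\item If $h<1$, then $G$ contains $U_n$ with finite index for some $n\geq2$. It is a uniform lattice in $\isom(\SLt)$ and is biautomatic.
\end{enumerate}
In both cases $G$ is linear, and each element of finite order is conjugate to a power of $s$ or $t$.
\end{theorem}

The proof in \cite{Gol24} builds the 3-skeleton of a classifying space for a triangle group and computes an Euler class on it. It reduces odd $q$ to even $q$ through an index two embedding. It then obtains the lattice by a separate argument, which uses central products and an isomorphism checked relation by relation.

We construct the lattice first, for $h=1$ and $h<1$ together, and use no group cohomology. A rotation of the plane has exactly one lift to a certain line bundle that fixes the fiber over its center. This uniqueness forces the lifts of two rotations to satisfy the braid relation. Following a horizontal path around one quadrilateral then shows that the action is faithful. The failure of the $\cat(0)$ property becomes immediate: $G$ has a central element of infinite order, but is generated by torsion.

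The construction also gives Goldman's second theorem. A full subgraph $\Lambda$ of $\Gamma$ is \emph{spherical-type} if its Coxeter group (set all $p_i=2$) is finite. The graph $\Gamma$ is \emph{2-dimensional} if every spherical-type subgraph has at most two vertices.

\begin{theorem}[Goldman]\label{thm:complex}
Let $\Gamma$ be a 2-dimensional extended presentation graph. Then $\sh_\Lambda\to\sh_\Gamma$ is injective for each spherical-type subgraph $\Lambda$. The conjugates of these subgroups are the cell stabilizers of a cocompact action of $\sh_\Gamma$ on a piecewise Euclidean $\cat(0)$ complex.
\end{theorem}

Proper semi-simple actions restrict to subgroups, so the two theorems combine as follows.

\begin{cor*}
If a 2-dimensional graph $\Gamma$ has an edge with $1/p_i+2/m_{ij}+1/p_j\leq1$, then $\sh_\Gamma$ is not a $\cat(0)$ group.
\end{cor*}

Goldman goes on to apply these theorems to acylindrical hyperbolicity, relative hyperbolicity and residual finiteness. We do not revisit those applications.

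Several ingredients have a history. The description of the central quotient of $G$ (Lemma \ref{lem:quotient}) is known; see \cite{Gob,Hal,Gol24}, and \cite{DS} for $q=3$. Gobet \cite{Gob} left open whether the center is infinite. The group $G$ is the fundamental group of a Seifert orbifold whose singular set is the $(2,q)$ torus link, so a geometric action can also be obtained from the theory of such orbifolds \cite{Dun}. Lozano and Montesinos-Amilibia \cite{LM} build these structures by gluing fibered prisms. We do not use that theory. The line bundles are the standard models of two of Thurston's geometries \cite{Sco}. Other lifts of the rotations of a triangle group were studied by Milnor \cite[\S3]{Mil}, while ours are the analogues of Coxeter's complex reflections \cite{Cox}. The $\cat(0)$ obstruction is the one behind \cite[Thm.~II.6.12]{BH}, which Bridson \cite{Bri} applied to Dehn twists. We follow \cite{Gol24} in passing to a surface subgroup, and in the deductions of biautomaticity and linearity (the latter goes back to \cite[IV.48]{dlH}).

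\subsection{Organization of paper}
Section \ref{sec:ext} describes the line bundle. Section \ref{sec:dihedral} constructs the action and proves Theorem \ref{thm:main}. The rest of the article concerns Theorem \ref{thm:complex}: Section \ref{sec:syllable} proves the syllable length condition, and Section \ref{sec:complex} builds the complex.

\section{A central extension by area}\label{sec:ext}

Let $X$ be $\mathbb E^2$ with coordinates $(\xi,\eta)$, or $\mathbb H^2$ as the half-plane $\eta>0$. Put $\lambda=\xi\,d\eta$ in the first case and $\lambda=d\xi/\eta$ in the second, so that $d\lambda$ is the area form. On $Y=X\times\R$, with last coordinate $u$, consider the form and metric
\[
\theta=du-\lambda,\qquad ds_Y^2=ds_X^2+\theta^2 .
\]
This Riemannian manifold is $\mathrm{Nil}$ when $X=\mathbb E^2$, and $\SLt$ when $X=\mathbb H^2$ \cite[\S4]{Sco}.

A \emph{lift} of $g\in\isom^+(X)$ is a map $(v,u)\mapsto(gv,u+f(v))$ that preserves $\theta$. Lifts are isometries of $Y$, and they form a group. They commute with the \emph{vertical translations} $(v,u)\mapsto(v,u+c)$. A path in $Y$ is \emph{horizontal} if $\theta$ vanishes along it. Lifts preserve horizontality, and a piecewise smooth path in $X$ has a unique horizontal lift from each point above its start.

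\begin{lemma}\label{lem:bundle}\leavevmode
\begin{enumerate}
\item Each $g\in\isom^+(X)$ has a lift, unique up to vertical translation. In particular, if $gv=v$, then exactly one lift of $g$ fixes the fiber over $v$ pointwise.
\item Along a horizontal lift of a simple loop enclosing area $A$, the height $u$ changes by $\pm A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition on $f$ is $df=g^*\lambda-\lambda$. The right side is closed because $g$ preserves $d\lambda$, so $f$ exists and is unique up to a constant. If $gv=v$, the fiber over $v$ is fixed exactly when $f(v)=0$. For (2), the change in height is $\oint\lambda$, which is $\pm A$ by Stokes' theorem.
\end{proof}

\section{Dihedral Shephard groups}\label{sec:dihedral}

In this section $G=\sh(p,q,r)$ and $h\leq1$, so $q\geq3$. Take $X=\mathbb E^2$ if $h=1$ and $X=\mathbb H^2$ if $h<1$.

\subsection{The central quotient}

Put $\delta=\pr(s,t;q)$. Let $s'=s$ if $q$ is even and $s'=t$ if $q$ is odd. The words $\delta s'$ and $s\,\pr(t,s;q)$ are identical, so the braid relation is equivalent to
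\begin{equation}\label{eq:braid}
\delta s'\delta^{-1}=s .
\end{equation}
By symmetry, conjugation by $\delta$ fixes $s$ and $t$ if $q$ is even, and exchanges them if $q$ is odd. Hence $G$ has the central element
\[
z=\begin{cases}\delta=(st)^{q/2}& q\text{ even},\\ \delta^2=(st)^q& q\text{ odd}.\end{cases}
\]

Let $T\subset X$ be a triangle with vertices $x,y,o$ and respective angles $\pi/p$, $\pi/r$, $2\pi/q$. Let $\alpha,\beta,\gamma$ be the reflections in the lines $ox$, $xy$, $yo$. Then $\sigma=\alpha\beta$ and $\tau=\beta\gamma$ are rotations of orders $p$ and $r$ about $x$ and $y$. Put $\Delta=\langle\sigma,\tau\rangle$.

We use the classical description of triangle groups (see \cite[\S2]{Mil}). Suppose $\rho_1,\rho_2,\rho_3$ are the reflections in the sides of a triangle whose angles are integer submultiples of $\pi$. Then the rotations $\rho_1\rho_2$ and $\rho_2\rho_3$ generate a group acting properly and cocompactly. It is presented by the orders of $\rho_1\rho_2$, $\rho_2\rho_3$ and their product, and each of its torsion elements is conjugate to a power of one of these three rotations.

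\begin{lemma}\label{lem:quotient}
The group $\Delta$ acts properly and cocompactly on $X$, and $s\mapsto\sigma$, $t\mapsto\tau$ defines an isomorphism $G/\langle z\rangle\to\Delta$. The image of $\delta$ is trivial if $q$ is even, and exchanges $x$ and $y$ if $q$ is odd. Each torsion element of $\Delta$ is conjugate to the image of a power of $s$, $t$, $st$ or $\delta$.
\end{lemma}

\begin{proof}
For even $q$, both $G/\langle z\rangle$ and $\Delta$ are presented by $s^p=t^r=(st)^{q/2}=1$, and the lemma is the classical description applied to $T$.

Let $q=2k+1$. Then $T$ is isosceles, and its axis cuts off a triangle with angles $\pi/p,\pi/2,\pi/q$. Let $\mu$ be the reflection in the axis, so that $\iota=\beta\mu$ is the half-turn exchanging $x$ and $y$. The smaller triangle gives
\[
\langle\sigma,\iota\rangle=\langle\,\sigma,\iota\mid\sigma^p=\iota^2=(\sigma\iota)^q=1\,\rangle .
\]
Since $\gamma=\mu\alpha\mu$ and $\mu$ commutes with $\beta$, we have $\tau=\iota\sigma\iota$. Thus $\sigma\tau=(\sigma\iota)^2$ generates $\langle\sigma\iota\rangle$, and $\pr(\sigma,\tau;q)=(\sigma\iota)^{q-1}\sigma=\iota$. So $\Delta=\langle\sigma,\iota\rangle$, relation \eqref{eq:braid} holds in $\Delta$, and we obtain a surjection $G/\langle z\rangle\to\Delta$ with $\delta\mapsto\iota$. Its inverse is $\sigma\mapsto s$, $\iota\mapsto\delta$. This is well defined because, modulo $z$, we have $\delta^2=1$ and $(s\delta)^q=(s\delta^{-1})^q=(st)^{-kq}=1$. The remaining claims are the classical description applied to the smaller triangle.
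\end{proof}

\subsection{The action on the bundle}

Let $\hat s$ be the lift of $\sigma$ fixing the fiber over $x$ pointwise, and $\hat t$ the lift of $\tau$ fixing the fiber over $y$ pointwise.

\begin{lemma}\label{lem:action}
The assignment $s\mapsto\hat s$, $t\mapsto\hat t$ defines an action of $G$ on $Y$.
\end{lemma}

\begin{proof}
The maps $\hat s^p$ and $\hat t^r$ are lifts of the identity that fix a fiber, so they are trivial. Let $\hat\delta=\pr(\hat s,\hat t;q)$, and let $\hat s'$ be $\hat s$ or $\hat t$ according as $q$ is even or odd. By Lemma \ref{lem:quotient}, $\hat\delta\hat s'\hat\delta^{-1}$ is a lift of $\sigma$ that fixes the fiber over $x$ pointwise. By uniqueness it is $\hat s$, and this is relation \eqref{eq:braid}.
\end{proof}

\begin{prop}\label{prop:lattice}
The element $z$ acts on $Y$ as a non-trivial vertical translation, and so has infinite order. The action of $G$ on $Y$ is faithful, proper and cocompact.
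\end{prop}

\begin{proof}
Let $o'=\beta o$. Then $\tau o=o'$ and $\sigma o'=o$. Choose $\hat o\in Y$ above $o$, and starting there, lift horizontally the loop
\[
o\to y\to o'\to x\to o
\]
which bounds $T\cup\beta T$. The lift of the first side joins $\hat o$ to a point $\hat y$ fixed by $t$. Its image under $t$ is a horizontal lift of $[o',y]$ joining $t\hat o$ to $\hat y$. So after two sides we are at $t\hat o$. In the same way, since $s$ fixes the fiber over $x$, after four sides we are at $st\hat o$. By Lemma \ref{lem:bundle}(2),
\[
st\text{ translates the fiber over }o\text{ by }\pm2\area(T)\neq0 .
\]
Now $z$ is a positive power of $st$ and acts as a lift of the identity. It is therefore a non-trivial vertical translation.

By Lemma \ref{lem:quotient}, the kernel of the action lies in $\langle z\rangle$, so it is trivial. The quotient $Y/\langle z\rangle$ is a circle bundle over $X$. The group $G/\langle z\rangle=\Delta$ acts properly and cocompactly on its base, hence on its total space. So $G$ acts properly and cocompactly on $Y$.
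\end{proof}

\subsection{Consequences of the action}

Since $s$ and $t$ have finite order,
\begin{equation}\label{eq:nohom}
\text{every homomorphism }G\to\R\text{ is trivial.}
\end{equation}
We use this twice, first to find the subgroup $U_n$.

\begin{lemma}\label{lem:surface}
The group $G$ contains $U_n$ with finite index, where $n=1$ if $h=1$ and $n\geq2$ if $h<1$.
\end{lemma}

\begin{proof}
By Selberg's lemma, the finitely generated group $\Delta\leq\isom(X)\leq\mathrm{GL}_3\R$ has a torsion-free subgroup $M$ of finite index. Then $X/M$ is a closed orientable surface, whose genus $n$ is as stated by Gauss--Bonnet. Let $N\leq G$ be the preimage of $M$. Choose preimages $a_i,b_i\in N$ of the standard generators of $M$, so that $\prod[a_i,b_i]=z^\ell$ for some $\ell\in\Z$. This defines a homomorphism $\varphi:U_n\to N$ with $\varphi(w)=z^\ell$, which induces an isomorphism $U_n/\langle w\rangle\to N/\langle z\rangle$. Hence
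\[
\ker\varphi\leq\langle w\rangle,\qquad N=\varphi(U_n)\langle z\rangle,\qquad \varphi(U_n)\cap\langle z\rangle=\langle z^\ell\rangle .
\]
If $\ell=0$, then $N=\varphi(U_n)\times\langle z\rangle$. The transfer of the projection $N\to\langle z\rangle$ is then a homomorphism $G\to\langle z\rangle\cong\Z$. It sends the central element $z$ to $z^{[G:N]}$, contrary to \eqref{eq:nohom}. So $\ell\neq0$. Thus $\varphi$ is injective, and its image has index $|\ell|$ in $N$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Suppose $G$ acts properly by semi-simple isometries on a $\cat(0)$ space. As $z$ has infinite order, it has no fixed point, so it is hyperbolic. By \cite[Thm.~II.6.8]{BH}, the union of its axes splits as $C\times\R$. Every isometry commuting with $z$ preserves this splitting and acts on $\R$ by a translation, which is non-trivial for $z$ itself. This contradicts \eqref{eq:nohom}. Proper cocompact actions are semi-simple \cite[Prop.~II.6.10]{BH}, so $G$ is not $\cat(0)$.

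Let $h=1$. By Lemma \ref{lem:surface}, $G$ contains the nilpotent group $U_1$ with finite index. Polycyclic subgroups of semihyperbolic groups are virtually abelian \cite{AB}, and $U_1$ is not. So $G$ is not semihyperbolic.

Let $h<1$. Lemma \ref{lem:surface} provides $U_n$, and Proposition \ref{prop:lattice} says that $G$ is a uniform lattice in $\isom(Y)=\isom(\SLt)$. Central extensions of word hyperbolic groups by finitely generated abelian groups are biautomatic \cite{NR}. This applies to $G$, since $\Delta$ is a cocompact Fuchsian group.

For linearity, let $U_n\to U_1$ be the map killing $a_i$ and $b_i$ for $i>1$. It is injective on $\langle w\rangle$, which is the kernel of $U_n\to M$. So $U_n$ embeds in $M\times U_1\leq\mathrm{GL}_3\R\times\mathrm{GL}_3\Z$. Inducing this representation up to $G$ gives a faithful finite-dimensional one.

Finally, by Lemma \ref{lem:quotient}, an element of finite order in $G$ is conjugate into $\langle c,z\rangle$ for some $c\in\{s,t,st,\delta\}$. If $c$ is $st$ or $\delta$, then $z$ is a power of $c$, so this group is infinite cyclic and the element is trivial. If $c$ is $s$ or $t$, the group is $\langle c\rangle\times\langle z\rangle$, whose torsion subgroup is $\langle c\rangle$.
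\end{proof}

\section{The syllable length condition}\label{sec:syllable}

Now let $G=\sh(p,q,r)$ with no restriction on $h$. Its \emph{coset graph} $\widehat\Theta$ has vertex set $G/\langle s\rangle\sqcup G/\langle t\rangle$, and one edge from $g\langle s\rangle$ to $g\langle t\rangle$ for each $g\in G$. Cycles in $\widehat\Theta$ record relations in $G$, with one edge per syllable.

The next proposition is the analogue of a lemma of Appel and Schupp for Artin groups \cite{AS}. Weiss \cite{Wei} checked it for finite $G$ and conjectured it in general, and it is proved in \cite{Gol24}. The idea of cutting a projected loop in two is from \cite{Gol24}, where it is credited to Crisp \cite{Cri}. Here Lemma \ref{lem:bundle}(2) replaces the cochain computation.

\begin{prop}\label{prop:girth}
The generators $s$ and $t$ have orders $p$ and $r$, and every embedded cycle in $\widehat\Theta$ has at least $2q$ edges.
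\end{prop}

\begin{proof}
If $q=2$, then $G=\Z/p\times\Z/r$ and $\widehat\Theta$ is a complete bipartite graph. So let $q\geq3$.

If $h>1$, we take $X=\mathbb S^2$, and let $Y=\mathbb S^3\to X$ be the Hopf fibration. Lifts are now the elements of $U(2)$, vertical translations are the scalars, and horizontal means orthogonal to the fibers. Lemma \ref{lem:bundle}(1) still holds, and Lemmas \ref{lem:quotient} and \ref{lem:action} hold with the same proofs. A simple loop enclosing area $A\in(0,4\pi)$ has holonomy $e^{\pm iA/2}\neq1$. So for every $h$, the group $G$ acts on $Y$, the orders of $s$ and $t$ are those of $\sigma$ and $\tau$, and
\begin{equation}\label{eq:open}
\text{a horizontal lift of a simple loop in }X\text{ is never closed.}
\end{equation}

The $q$ reflected copies of $T$ around $o$ form a convex equilateral $q$-gon, possibly with straight angles. Its $\Delta$-translates tile $X$, and the 1-skeleton of this tiling is $D=\Delta\cdot[x,y]$. We claim that an embedded cycle in $D$ has at least $q$ edges.

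If $h\leq1$, the cycle encloses a tile $P$. Nearest point projection to $P$ does not increase length. It maps the cycle onto $\partial P$, because every outward normal ray of $P$ meets the cycle. This proves the claim in the plane. If $h>1$, there are three possibilities, and the claim is clear in each:
\begin{itemize}
\item $q$ is odd, and $D$ is a $q$-cycle or the graph of a Platonic solid with $q$-gonal faces;
\item $q=4$, and $D$ is bipartite without multiple edges;
\item $q\geq6$ is even, so $p=2$ or $r=2$, and $D$ is obtained by bisecting the edges of a $(q/2)$-cycle or of a Platonic solid with $(q/2)$-gonal faces.
\end{itemize}

Choose a horizontal lift $E$ of $[x,y]$. Its endpoints are fixed by $s$ and $t$ respectively, so sending each edge $g$ to $gE$ defines a continuous map $\widehat\Theta\to Y$. The composite $\widehat\Theta\to D$ is locally injective, since $\sigma$ and $\tau$ are rotations of orders $p$ and $r$. An embedded cycle in $\widehat\Theta$ therefore projects to a loop in $D$ which has no backtracking and has a closed horizontal lift. By \eqref{eq:open}, this loop visits some vertex twice. Cutting there gives two closed paths, each containing an embedded cycle of $D$. The total length is thus at least $2q$.
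\end{proof}

\section{The $\cat(0)$ complex}\label{sec:complex}

What remains is the argument of Charney and Davis \cite{CD}, as adapted in \cite{Gol24}. We use the following form of \cite[Thm.~II.12.28 and Lem.~II.5.6]{BH}. Take a simple complex of groups over a finite, simply connected, piecewise Euclidean 2-complex. Suppose that in each local development, embedded cycles in the link of the central vertex have length at least $2\pi$. Then the local groups embed in their direct limit, and the development with respect to this limit is $\cat(0)$.

\begin{proof}[Proof (of Theorem \ref{thm:complex})]
The spherical-type subgraphs of $\Gamma$ are the empty graph, the vertices and the edges. Let $K$ be the geometric realization of this poset, with vertices $v_\varnothing$, $v_i$ and $v_{ij}$. It is a cone with apex $v_\varnothing$, so it is simply connected. Assign the group $\sh_\Lambda$ to each simplex whose smallest vertex is $v_\Lambda$. The natural maps between these groups are injective by Proposition \ref{prop:girth}, so this is a simple complex of groups. Its direct limit is $\sh_\Gamma$.

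Give each edge $[v_\varnothing,v_i]$ length $1$. Make each triangle $[v_\varnothing,v_i,v_{ij}]$ Euclidean, with angle $\pi/2$ at $v_i$ and angle $\pi/(2m_{ij})$ at $v_{ij}$. There are three kinds of links in the local developments.
\begin{itemize}
\item At $v_{ij}$, the link is the coset graph of $\sh(p_i,m_{ij},p_j)$, with edges of length $\pi/m_{ij}$. Its cycles have length at least $2\pi$ by Proposition \ref{prop:girth}.
\item At $v_i$, the link is a complete bipartite graph, possibly with one side empty, and its edges have length $\pi/2$.
\item At $v_\varnothing$, the link is $\Gamma$, where the edge $\{i,j\}$ has length $\pi-\pi/m_{ij}\geq\pi/2$. Cycles with four or more edges have length at least $2\pi$. A 3-cycle is not spherical-type, so $1/m_{ij}+1/m_{jk}+1/m_{ki}\leq1$, and its length is also at least $2\pi$.
\end{itemize}
Hence the groups $\sh_\Lambda$ embed and the development is $\cat(0)$. The group $\sh_\Gamma$ acts on it with compact fundamental domain $K$, and the cell stabilizers are the conjugates of the $\sh_\Lambda$.
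\end{proof}

\end{document}
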